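# Squares and quasipatterns at the onset of two-layer Bénard-Marangoni convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planform selection is studied for a thin film on a deep, heavy, well conducting bath, heated from above. In this limit the onset is shown to be stationary, and the coefficients of the amplitude equation are obtained in closed form for every angle between the modes. The quadratic coefficient vanishes on a hypersurface in parameter space, on which the Prandtl number of the film tends to $1/5$. There a sufficiently strong inertia of the bath makes squares stable directly at onset and preferred over all other planforms. If the bath is also weakly buoyant, then for every $N\ge4$ there are parameters for which the $2N$-fold quasipattern is stable in the amplitude equation. For $N\ge6$ rolls, squares and hexagons are then all unstable. The squares, and periodic approximants of the quasipatterns, give attractors of the full Boussinesq equations in periodic domains.

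## I. Introduction

Convection driven by surface tension normally begins with hexagons, because no symmetry forbids the quadratic coupling of three modes at $120^\circ$. In a single layer this coupling changes sign at a Prandtl number near $0.22$ [1]. Squares close to onset have been predicted in models that neglect the stress exerted by the second fluid [2,3]. They were observed in systems of two liquids by Tokaruk et al. [4] and Juel et al. [5].

Engel and Swift [6] gave the weakly nonlinear theory with the full hydrodynamics of both layers. They computed the amplitude equation numerically for five setups and found hexagons at onset in each. A scan of the depth ratio showed a sign change of the quadratic coefficient and a very narrow range of hexagons. Their analysis is confined to six directions of the wave vector and, as they point out, is not controlled when the bifurcation is subcritical. The first restriction matters, since Skeldon and Silber [7] showed in a long-wave model that squares which beat rolls are often unstable to modes of other orientations.

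Planforms with more than three directions are known from amplitude equations [8], from a long-wave Marangoni model with a deformable surface [9], and from Faraday waves, where a weakly damped second harmonic favours them [10–12]. Quasipatterns exist as solutions of the Rayleigh-Bénard equations [13], but rolls are preferred there [14]. The 1:2 resonance has been studied for buoyancy-driven convection in two layers [15,16]. We know of no demonstration that quasipatterns of high order can be stable at onset in the two-layer Marangoni problem.

In the present paper we solve the selection problem of [6] analytically in an asymptotic region of its parameter space, with all orientations admitted. We find squares that are stable arbitrarily close to the threshold, without a preceding range of hexagons. We also find stable quasipatterns of every order $2N\ge8$. Rolls, squares and hexagons therefore do not exhaust the planforms of this system.

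Section II gives the equations and Section III the linear problem. The nonlinear coefficients are derived in Section IV and the planforms are determined in Section V. Section VI discusses the scope of the results. Supporting derivations and estimates are in three appendices.

## II. Basic equations

We use the model of [6]: two Boussinesq fluids with a flat interface between rigid isothermal plates. We let $z$ point downwards and take the units from the upper fluid, the *film*, which fills $-1<z<0$. The *bath* fills $0<z<a$. The ratios, bath over film, of density, dynamic viscosity, thermal conductivity and thermal diffusivity are $\rho,\eta,\kappa,\chi$. The Prandtl number of the film is $Pr=1/p$. The deviations from the conducting state obey

$$
\begin{aligned}
p(\partial_t+\mathbf v\cdot\nabla)\mathbf v&=-\nabla\Pi-R\,\theta\,\mathbf e_z+\Delta\mathbf v, &
(\partial_t+\mathbf v\cdot\nabla)\theta-w&=\Delta\theta,\\
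\rho p(\partial_t+\mathbf V\cdot\nabla)\mathbf V&=-\nabla\Pi'-R_b\Theta\,\mathbf e_z+\eta\Delta\mathbf V,\quad &
\chi^{-1}[(\partial_t+\mathbf V\cdot\nabla)\Theta-W/\kappa]&=\Delta\Theta,
\end{aligned}\tag{2.1}
$$

with $\nabla\cdot\mathbf v=\nabla\cdot\mathbf V=0$. Here $w$ and $W$ are the vertical velocities. Velocities and temperatures vanish at the plates, and at $z=0$

$$
w=W=0,\quad \mathbf v_\perp=\mathbf V_\perp,\quad \theta=\Theta,\quad \partial_z\theta=\kappa\partial_z\Theta,\quad \partial_z(\mathbf v_\perp-\eta\mathbf V_\perp)=-M\nabla_\perp\theta. \tag{2.2}
$$

For heating from above the Marangoni number $M$ is positive. The buoyancy parameters $R$ and $R_b$ are proportional to $M$ and are positive for normal thermal expansion.

We first treat the *reference problem* $R=0$, $1/\chi=0$, $R_b\ge0$. Appendix B extends the results to small nonzero $R$ and $1/\chi$.

As amplitude of a mode $e^{i\mathbf k\cdot\mathbf x}$ we use the divergence $D=\nabla_\perp\cdot\mathbf v_\perp$ at the interface. For any finite set of critical wave vectors $\pm\mathbf k_l$, symmetry gives

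$$
\tau\partial_tD_l=\epsilon D_l+\Gamma D_m^*D_n^*-\Big[\Lambda_0|D_l|^2+\sum_{m\ne l}\Lambda(\phi_{lm})|D_m|^2\Big]D_l. \tag{2.3}
$$

Here $\epsilon=(M-M_c)/M_c$, and $\phi_{lm}\in(0,\pi/2]$ is the angle between two directions. The quadratic term is present if $\mathbf k_l+\mathbf k_m+\mathbf k_n=0$. No other cubic terms occur, because four vectors of equal length with zero sum form two opposite pairs.

We put $g(\phi)=\Lambda(\phi)/\Lambda_0$, extended evenly with period $\pi$. The coefficients of [6] are $\gamma=\Gamma/\sqrt{\Lambda_0}$, $g_t=g(30^\circ)$, $g_h=g(60^\circ)$ and $g_n=g(90^\circ)$.

## III. The linear problem

Consider a layer $0<y<1$ with the plate at $y=0$, and let $L=\partial_y^2-k^2$. Let $s_1$ and $s_2$ be the growth rate in viscous and in thermal units. An interface divergence $D$ produces the viscous stress $\Sigma(k;s_1)D$ and the heat flux $\Phi(k;s_1,s_2)D$ into an isothermal interface. Appendix A gives both functions and shows that for $\operatorname{Re}s_i\ge0$

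$$
\operatorname{Re}\Sigma(k;s_1)\ge\Sigma(k),\qquad |\Phi(k;s_1,s_2)|\le\Phi(k). \tag{3.1}
$$

The second inequality is strict if $s_2\neq0$. The static values are the classical ones [17],

$$
\Sigma(k)=2k\,\frac{\sinh k\cosh k-k}{\sinh^2k-k^2},\qquad
\Phi(k)=\frac{\sinh^3k-k^3\cosh k}{4k^2\sinh k\,(\sinh^2k-k^2)} .
$$

They satisfy $\Sigma\ge\max(4,2k)$ and $\Phi\le1/(4k^2)$. The function $\Phi$ decreases strictly, and

$$
20\,\Phi(k)=1-Ck^2+O(k^4),\qquad C=37/315 .
$$

For growth rate $s$ and interface temperature $\theta_s$, the heat and stress balances read $Y\theta_s=\Phi_fD$ and $ZD=k^2(M+R_b\Phi_b)\theta_s$. With $m^2=k^2+s$ and $s_b=a^2\rho ps/\eta$,

$$
\begin{aligned}
Y&=m\coth m+\kappa k\coth ka, & \Phi_f&=\Phi(k;ps,s),\\
Z&=\Sigma(k;ps)+(\eta/a)\Sigma(ka;s_b),\quad & \Phi_b&=a^2\Phi(ka;s_b,0).
\end{aligned}
$$

The term $\Phi_b$ is the overlap of the buoyancy force with the flow in the bath. Vertical vorticity and the modes with $k=0$ decay. The dispersion relation is therefore

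$$
F(s,k):=\frac{k^2\,\Phi_f\,(M+R_b\Phi_b)}{ZY}=1. \tag{3.2}
$$

The partial fraction series of $m\coth m$ gives $\operatorname{Re}Y(s)\ge Y(0)$ for $\operatorname{Re}s\ge0$. With (3.1) this yields $|F(s,k)|<F(0,k)$ for $\operatorname{Re}s\ge0$, $s\ne0$. *The onset is thus stationary for all parameters of the reference problem.* It occurs when the maximum of $F(k):=F(0,k)$ reaches one. The critical root is simple, since $\tau=-\partial_s\ln F(0,k_c)>0$.

We now introduce a small parameter $\delta$ and set

$$
\eta=2\kappa=\frac{4}{AC\delta^3},\qquad \rho=\frac{r\eta\delta^2}{p},\qquad R_b=4BC\delta^4M,\qquad a=\frac{\ell}{\delta}. \tag{3.3}
$$

The number $r$ measures the inertia of the bath. Define

$$
H(x)=\frac{\Sigma(x)\coth x}{2x}-1>0,\qquad H(x)\simeq4x^2e^{-2x}\quad(x\to\infty).
$$

We consider two families of parameters, the second with a constant $\mu>0$.

| family | $A$ | $B$ | $\ell$ |
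|---|---|---|---|
| I | $2$ | $0$ | $1/\delta$ |
| II | $36+4\mu$ | $20+4\mu$ | the large root of $\ell H(\ell)=C\delta^2$ |

In family II, $\ell\simeq\ln(1/\delta)$. With $k=\delta\xi$ and $M_0=40\eta\kappa$ we have exactly

$$
\frac{M_0F}{M}=\frac{20\Phi(\delta\xi)\,[1+4BC\delta^2\ell^2\Phi(\ell\xi)]}
{\Big[\dfrac{\Sigma(\ell\xi)}{2\ell\xi}+\dfrac{\Sigma(\delta\xi)}{2\eta\delta\xi}\Big]\Big[\coth\ell\xi+\dfrac{\coth\delta\xi}{\kappa}\Big]} .
$$

On compact intervals of $\xi>0$ this gives, together with two derivatives,

$$
-\ln\frac{M_0F}{M}=C\delta^2\,[S(\xi)+o(1)]+\ln[1+H(\ell\xi)],\qquad S(\xi)=\xi^2+\frac A\xi-\frac B{\xi^2}. \tag{3.4}
$$

The maximum of $F$ cannot lie at large or small $\xi$:

- For $\xi\ge\xi_1$ we have $M_0F/M\le20\Phi(\delta\xi_1)(1+BC\delta^2/\xi_1^2)$.
- In family I we have $M_0F/M\le(1+2C\delta^2/\xi)^{-1}$.
- In family II we have $M_0F/M\le(1+BC\delta^2\ell^2/5)/(1+H(\ell\xi))$, and $H(\ell\xi)\gg\delta^2\ell^2$ uniformly for $\xi\le\xi_0<1$.

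In family I the last term of (3.4) is negligible, and $S$ has a nondegenerate minimum at $\xi=1$.

In family II the last term, divided by $C\delta^2$, behaves near $\xi=1$ as $\xi^2e^{-2\ell(\xi-1)}/\ell$. It diverges for $\xi<1$ and tends to zero for $\xi\ge1$. Moreover $S(\xi)>S(1)$ for $\xi>1$, and $S'(1)=6+4\mu>0$. There is therefore a single minimum, at $\xi=1+O(1/\ell)$. The second derivative is large up to a distance $1/\ell$ beyond it. After that the first derivative is bounded below by a positive constant in a fixed neighbourhood of $1$.

In both families, then, $k_c/\delta\to1$ and $M_c/M_0\to1$. At $M=M_c$ the damping $\sigma_\delta(q)=[1-F(qk_c)]/(C\delta^2)$ of the wavenumber $qk_c$ converges to

$$
\sigma_{\rm I}=\frac{(q-1)^2(q+2)}{q},\qquad
\sigma_{\rm II}=\begin{cases}(q-1)\,[(q-2)^2(q+5)+4\mu]/q^2,&q>1,\\ \infty,&q<1.\end{cases} \tag{3.5}
$$

We also have $\sigma_\delta(q)\ge c\,(q-1)^2$ on $(0,2]$, with $c>0$ independent of $\delta$. The bounds above show that $\sigma_\delta$ is uniformly large near $q=0$. In family II a small $\mu$ makes the second harmonic weakly damped.

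## IV. The nonlinear analysis

At $M=M_c$ we write the steady equations for one wavenumber with the nonlinear terms as sources, using $y=z+1$ in the film:

$$
L^2w=p\mathcal R,\qquad L\theta+w=\mathcal Q,\qquad \eta L^2W+R_bk^2\Theta=\rho p\,\mathcal R_b,\qquad L\Theta=0. \tag{4.1}
$$

A mode without vertical vorticity has the horizontal velocity $i\mathbf k\,w'/k^2$. Two such modes $(w,\theta,\mathbf k)$ and $(\tilde w,\tilde\theta,\tilde{\mathbf k})$ produce

$$
\begin{aligned}
\mathcal R={}&-|\mathbf k+\tilde{\mathbf k}|^2\big[(1-P)w'\tilde w+(1-\tilde P)w\tilde w'\big]\\
&+\big[(1+\tilde P)w\tilde w''+(1+P)w''\tilde w-(P+\tilde P+2P\tilde P)w'\tilde w'\big]',\\
\mathcal Q={}&w\tilde\theta'+\tilde w\theta'-Pw'\tilde\theta-\tilde P\tilde w'\theta ,
\end{aligned}\tag{4.2}
$$

where $P=\mathbf k\cdot\tilde{\mathbf k}/k^2$ and $\tilde P=\mathbf k\cdot\tilde{\mathbf k}/\tilde k^2$. The same formula gives $\mathcal R_b$. The horizontal force from two critical modes is parallel to the sum of their wave vectors, so no vertical vorticity arises at second order.

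Let $f_k$ solve $L^2f=0$ with $f(0)=f'(0)=f(1)=0$ and $f'(1)=-1$. Put $f^b_k(z)=af_{ka}(1-z/a)$ and $\psi_k=\sinh ky/\sinh k$. Let $h_k$ solve $L^2h=\psi_k$ with $h=h'=0$ at both ends. Green's formula turns the interface conditions into

$$
\begin{aligned}
Y\theta_s&=\Phi D+\int(ph_k\mathcal R-\psi_k\mathcal Q)\,dy,\\
ZD&=k^2(M+R_b\Phi_b)\theta_s+p\int f_k\mathcal R\,dy-\rho p\int f^b_k\mathcal R_b\,dz .
\end{aligned}
$$

Eliminating $\theta_s$ gives $[1-F(k)]D=\langle\mathcal N\rangle_k$, where $\mathcal N$ stands for the sources and

$$
\langle\mathcal N\rangle_k=\frac{F}{\Phi}\int(ph_k\mathcal R-\psi_k\mathcal Q)\,dy+\frac pZ\int f_k\mathcal R\,dy-\frac{\rho p}{Z}\int f^b_k\mathcal R_b\,dz. \tag{4.3}
$$

At $k=k_c$ this is the solvability condition.

Let $X_{\mathbf k}$ be the source-free solution with $D=1$ that obeys all boundary conditions except the stress balance. Every solution of (4.1) is $DX_{\mathbf k}$ plus a regular part with $D=0$. For critical $\mathbf k_1,\mathbf k_2$ with $|\mathbf k_1+\mathbf k_2|=qk_c$, define

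$$
T_\delta(q)=\langle\mathcal N(X_{\mathbf k_1},X_{\mathbf k_2})\rangle_{qk_c},\qquad
U_\delta(q)=\langle\mathcal N(X_{\mathbf k_1+\mathbf k_2},X_{-\mathbf k_2})\rangle_{k_c}.
$$

For the first pair $P=\tilde P=q^2/2-1$. For the second $P=-1/2$ and $\tilde P=-q^2/2$. At $q=1$ the two expressions coincide and equal $\Gamma$.

The second-order mode has the amplitude $T_\delta D_1D_2/(1-F)$ and acts back on $D_1$ through $U_\delta$. Hence

$$
\begin{gathered}
\Lambda(\phi)=\lambda\big(2\cos\tfrac\phi2\big)+\lambda\big(2\sin\tfrac\phi2\big)+\lambda_0,\qquad
\Lambda_0=\tfrac12\lambda(2)+\lambda_0,\\
\lambda(q)=-\frac{T_\delta(q)U_\delta(q)}{C\delta^2\sigma_\delta(q)}+\lambda^{\rm reg}(q).
\end{gathered}\tag{4.4}
$$

The first term of $\lambda$ is absent at $q=1$. The regular contribution $\lambda^{\rm reg}$ and the mean-field contribution $\lambda_0$ stay bounded as $\delta\to0$ (Appendix C). It remains to find the limits of $T_\delta$ and $U_\delta$.

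In the film, $F/\Phi\to20$, the second term of (4.3) vanishes in the limit, and $\psi_k\to y$. The profiles $f_k$, $h_k$ and the temperature tend to

$$
f=y^2-y^3,\qquad h=\frac{y^5-3y^3+2y^2}{120},\qquad G=\frac{y^5}{20}-\frac{y^4}{12}+\frac y{30}.
$$

The integrals needed are

$$
\int yf'G=-\frac{3}{50400},\quad \int yfG'=-\frac{41}{50400},\quad \int h'ff''=\frac1{2520},\quad \int h'f'^2=-\frac1{8400}.
$$

The film therefore contributes

$$
\frac{82-3(P+\tilde P)-p\,[40+26(P+\tilde P)+12P\tilde P]}{2520}.
$$

In the bath put $\zeta=k_cz$. Then $k_cf^b_{qk_c}\to\zeta e^{-q\zeta}$ and $Z\simeq2\eta qk_c$. The last term of (4.3) tends to $-(r/2q)\int\zeta e^{-q\zeta}\hat{\mathcal R}\,d\zeta$, where $\hat{\mathcal R}$ is (4.2) in the scaled variables. With $\beta=\zeta e^{-\zeta}$, the first pair gives $\hat{\mathcal R}=q^2\mathcal F$, where

$$
\mathcal F=\beta\beta'''+(3-q^2)\beta'\beta''-(4-q^2)\beta\beta'=2e^{-2\zeta}\big[(4-q^2)\zeta-3+q^2\big],
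$$

$$
\int_0^\infty\zeta e^{-q\zeta}\mathcal F\,d\zeta=\frac{2(q-1)^2}{(2+q)^2}.
$$

For the second pair, integration by parts gives $\int\beta\hat{\mathcal R}\,d\zeta=-\frac12\int\zeta e^{-q\zeta}\mathcal F\,d\zeta$. This expresses the conservation of kinetic energy. Altogether

$$
\begin{aligned}
T(q)&=\frac{88-3q^2-p\,q^2(14+3q^2)}{2520}-r\,\frac{q(q-1)^2}{(2+q)^2},\\
U(q)&=\frac{167+3q^2+p\,(20q^2-54)}{5040}+r\,\frac{(q-1)^2}{2(2+q)^2}.
\end{aligned}\tag{4.5}
$$

Equations (3.5), (4.4) and (4.5) give the amplitude equation in closed form for every $Pr$ and $r$. In particular

$$
\Gamma\to\frac{17\,(5-p)}{2520}. \tag{4.6}
$$

The steady linear problem does not contain $p$ or $r$. At fixed $r$ and $\delta$ the coefficient $\Gamma$ is therefore an affine function of $p$. By (4.6) it vanishes *exactly* at a Prandtl number $Pr_*$, and $Pr_*\to1/5$.

Set $Pr=Pr_*$. Then $T_\delta(1)=U_\delta(1)=0$, and convergence in $C^1$ gives

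$$
|T_\delta|,\ |U_\delta|\le K(1+r|q-1|)\,|q-1|
$$

near $q=1$, with $K$ independent of $r$ once $\delta$ is small. Thus $|T_\delta U_\delta|/(r^2\sigma_\delta)\le K'(r^{-1}+|q-1|)^2$ there. Near $q=0$ the same quotient is small because $\sigma_\delta$ is large. Elsewhere (3.5) and (4.5) apply directly.

Taking $\delta\to0$ and then $r\to\infty$, we conclude that $\Lambda_0>0$ and that $g$ converges *uniformly in the angle* to

$$
g_\infty(\phi)=j\big(2\cos\tfrac\phi2\big)+j\big(2\sin\tfrac\phi2\big),\qquad
j(q)\propto\frac{q(q-1)^4}{(2+q)^4\sigma(q)},\qquad j(2)=2. \tag{4.7}
$$

## V. Results

Unless stated otherwise, $Pr=Pr_*$, $r$ is sufficiently large, and $\delta$ is sufficiently small for that $r$. By Appendix B the conclusions then hold on an open piece of the hypersurface $\Gamma=0$ in the full parameter space, including finite $\chi$ and nonzero $R$. For $\epsilon>0$ we find:

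- **Squares (family I).** Squares bifurcate supercritically and are stable in (2.3) against modes of every orientation. They are the unique absolute minimum of its Lyapunov function among all planforms. Rolls and hexagons are unstable.
- **Quasipatterns (family II).** For every $N\ge4$ there is an explicit $\mu$ for which the pattern with $N$ equally spaced directions bifurcates supercritically. It is stable in (2.3) against modes of every orientation, with neutral phases. For $N\ge6$ rolls, squares and hexagons are unstable.
- **Full equations.** In every periodic domain that accommodates them, the squares are orbitally asymptotically stable solutions of (2.1), (2.2) for small $\epsilon$. For each $N$ there are periodic domains with an attracting invariant torus on which exactly $N$ critical directions, as nearly equally spaced as desired, have amplitudes of order $\sqrt\epsilon$.

For $\Gamma=0$ equation (2.3) is a gradient system. In terms of the intensities $I_l=\Lambda_0|D_l|^2$ its Lyapunov function is

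$$
\mathcal V=-\epsilon\sum_lI_l+\frac12\sum_lI_l^2+\frac12\sum_{l\ne m}g(\phi_{lm})I_lI_m .
$$

A steady state is stable if two conditions hold. The coupling matrix of its modes, with unit diagonal, must be positive definite. The growth rate $\epsilon-\sum_lg(\phi-\phi_l)I_l$ must be negative for every other direction $\phi$.

**Squares.** In family I,

$$
j(q)=\frac{512\,q^2(q-1)^2}{(2+q)^5},
$$

which gives

$$
g_n=256\sqrt2\,(\sqrt2-1)^7\approx0.757,\qquad g_h=3072\,(2-\sqrt3)^6\approx1.137,\qquad g_t\approx2.08 .
$$

Put $c=\cos\phi$ and $u(c)=j(q)$ with $q=\sqrt{2+2c}$, so that $g_\infty=u(c)+u(-c)$. Differentiation gives

$$
u'=\frac{512(q-1)(11q-q^2-4)}{(2+q)^6},\qquad u''=\frac{1536\,(q^3-18q^2+41q-18)}{q(2+q)^7}.
$$

For $|c|\le1/2$ we have $1\le q\le\sqrt3$. The cubic in $u''$ is concave there, with end values $6$ and $44\sqrt3-72>4$. Hence $u''>0.35$ and $g_\infty\ge g_n+0.35c^2$. For $|c|\ge1/2$, the monotonicity of $j$ on $[1,2]$ gives $g_\infty\ge g_h>1.13$. Since $1-g_n<0.25$, it follows that

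$$
g(\phi)\ge g_n+(1-g_n)\cos^2\phi+0.05\cos^2\phi. \tag{5.1}
$$

The limit $g_\infty$ satisfies (5.1) even with $0.1$ in place of $0.05$. The inequality therefore holds at finite $\delta$ and $r$, by convergence in $C^2$ for $|c|\le1/4$ and by uniform convergence elsewhere.

Squares have $I_1=I_2=\epsilon/(1+g_n)$. Their coupling matrix is positive definite because $0<g_n<1$. By (5.1), $g(\phi)+g(\phi+\pi/2)\ge1+g_n+0.05$, so every other mode decays. For an arbitrary planform (5.1) gives

$$
\mathcal V\ge-\epsilon\sum_lI_l+\frac{1+g_n}{4}\Big(\sum_lI_l\Big)^2+\frac{1-g_n}{4}\Big|\sum_lI_le^{2i\phi_l}\Big|^2\ge-\frac{\epsilon^2}{1+g_n}.
$$

Equality requires two perpendicular directions of equal intensity. Squares are thus the absolute minimum.

The other stable states are easily classified. Any two directions of such a state must have $g\le1$, and so must be more than $60^\circ$ apart. There are then at most two of them. Rolls are unstable because $g_n<1$. Only rhombs with an angle above $60^\circ$ can coexist with the squares.

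The inertia of the bath is essential. For finite $r$, (4.5) with $p=5$ gives

$$
g_n\to\frac{4.621+3.718\,r+0.7396\,r^2}{2.701+3.292\,r+0.9766\,r^2},
$$

so rolls become unstable to squares only for $r>3.9$.

The closed forms also cover $Pr\ne Pr_*$. For large $r$ we have $\Lambda_0\simeq r^2/(1024\,C\delta^2)$, and hence

$$
\gamma\simeq0.074\,(5-1/Pr)\,\delta/r .
$$

The limits of $g_n,g_h,g_t$ are unchanged. The six-direction criteria listed in [6] then give stable squares for $\epsilon>0.82\gamma^2$ and unstable hexagons for $\epsilon>167\gamma^2$. Within that truncation the range of hexagons shrinks like $(\delta/r)^2$ for every Prandtl number.

**Quasipatterns.** In family II, $j=0$ for $q\le1$. For $q>1$,

$$
j(q)=\frac{2d(q)}{1+b(q)},\qquad d(q)=\frac{32\,q^3(q-1)^3}{(2+q)^4},\qquad b(q)=\frac{(2-q)^2(q+5)}{4\mu}.
$$

On $[1,2]$ the function $d$ increases to $1$ and $b$ decreases to $0$. Thus $J(\vartheta)=j(2\cos\frac\vartheta2)$ is nonincreasing in $|\vartheta|$ and vanishes for $|\vartheta|\ge2\pi/3$. We have $g_\infty(\phi)=J(\phi)+J(\pi-\phi)$.

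Let $N\ge4$ and $\Omega=\pi/N$. Put $q_N=2\cos(\Omega/4)$ and choose

$$
\mu=(2-q_N)^2(q_N+5). \tag{5.2}
$$

Write $d_N=d(q_N)$, so that $0.87<d_N<1$. Three estimates follow.

- At $\vartheta=\Omega/2$ we have $b=1/4$, so $J(\Omega/2)=\frac85d_N$.
- At $\vartheta=\Omega$ we have $2-q=(2-q_N)(2+q_N)$. Hence $4b\ge3.96^2\cdot6.84/7>15$, and $J(\Omega)\le\frac8{19}d_N$.
- For $n\Omega<2\pi/3$ use $2-q=4\sin^2(\vartheta/4)$, and $\sin x\ge3x/\pi$ on $[0,\pi/6]$. This gives $b\ge\frac14(6n/\pi)^4\cdot\frac67>2.8\,n^4$. Hence $\sum_{n\ge2}J(n\Omega)<0.059$.

The off-diagonal row sum of the coupling matrix is therefore

$$
s_N=\sum_{n=1}^{N-1}g_\infty(n\Omega)=2\sum_{n\ge1}J(n\Omega)<0.97 .
$$

The state $I_l=\epsilon/(1+s_N)$ exists for $\epsilon>0$, and its matrix is positive definite by diagonal dominance.

For the remaining modes it suffices by symmetry to take $0\le\phi\le\Omega/2$. Monotonicity gives

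$$
\begin{aligned}
\sum_{n=0}^{N-1}g_\infty(\phi+n\Omega)&=J(\phi)+\sum_{n\ge1}\big[J(n\Omega-\phi)+J(n\Omega+\phi)\big]\\
&\ge J(\Omega/2)-J(\Omega)+s_N>1.02+s_N .
\end{aligned}\tag{5.3}
$$

All other modes therefore decay. The margins do not depend on $\phi$, so by (4.7) these conclusions hold at finite $\delta$ and $r$.

For $N\ge6$ the three numbers $g_\infty(90^\circ)$, $2g_\infty(45^\circ)$ and $g_\infty(90^\circ)+2g_\infty(30^\circ)$ are all at most $s_N<1$. Rolls, squares and hexagons are then unstable to modes at $90^\circ$, $45^\circ$ and $30^\circ$, respectively.

**Full equations.** In a periodic domain only finitely many wave vectors are critical. The dynamics near onset reduces to an attracting centre manifold (Appendix B). After scaling the amplitudes by $\sqrt\epsilon$ and time by $1/\epsilon$, the flow on it is (2.3) up to a $C^1$-small perturbation.

The squares persist by the implicit function theorem, applied in the subspace with square symmetry. Two of their eigenvalues vanish because of translations, and we have shown that all others are negative. They are thus orbitally asymptotically stable.

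For the quasipatterns, choose $N$ unit vectors with rational components close to the regular directions. Multiplied by $k_c$, they generate a lattice. Since $g_\infty$ is continuous and the inequalities above have uniform margins, (2.3) has a stable state with just these $N$ directions. Its free phases form a normally attracting $N$-torus, which persists under the perturbation [18].

## VI. Discussion

We have obtained the amplitude equation of two-layer Bénard-Marangoni convection in closed form for a film on a deep bath. On the hypersurface $\Gamma=0$ the bifurcation is supercritical, so the difficulty with subcritical expansions noted in [6] does not arise. The value $Pr_*\to1/5$ is close to the numerical single-layer value of [1].

The selection comes from the inertia of the bath. It conserves energy and so does not couple three critical modes, by the argument familiar from Rayleigh-Bénard convection [14]. It does couple a mode strongly to its own second harmonic. This raises the self-saturation relative to the cross-saturation, which favours squares. When the second harmonic is weakly damped, the mechanism of Newell and Pomeau [10] takes over and many directions coexist. The flat neutral curve that makes these couplings dominant resembles the one between poorly conducting plates [19]. Here both plates are isothermal.

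The condition $\Gamma=0$ cannot be dropped if small squares are to be stable in all periodic domains. For $\Gamma\ne0$, (4.4) gives $\lambda(q)\to-\infty$ as $q\to1$. A mode at an angle near $60^\circ$ then grows, as in [7]. In this sense a hypersurface is the largest possible set for such a result.

The analysis has definite limits. The parameters (3.3) are extreme and do not include the liquids of [4,5], so those experiments are not explained quantitatively. The thresholds for $r$ and $\delta$ are not explicit. As in [6], the interface is flat and slow modulations on the infinite plane are not treated. For exactly quasiperiodic patterns, stability is shown only in the amplitude equation. The statement for the full equations concerns periodic approximants, and it does not determine the slow dynamics of their phases.

## Appendix A: Response of a single layer

With $m^2=k^2+s$ define

$$
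E_+(s)=\frac{m\tanh\frac m2-k\tanh\frac k2}{s},\qquad E_-(s)=\frac{m\coth\frac m2-k\coth\frac k2}{s}.
$$

Partial fractions give

$$
E_\pm(s)=\sum_n\frac{4\pi^2n^2}{(\pi^2n^2+k^2)(\pi^2n^2+k^2+s)}, \tag{A1}
$$

with odd $n>0$ for $E_+$ and even $n>0$ for $E_-$.

Let $e^s_\pm$ solve $Le=se$ with $e(1)=1$ and $e(0)=\pm1$. Functions of opposite parity are orthogonal, and Green's formula gives

$$
\int e^s_\pm e^{s'}_\pm\,dy=2\,\frac{sE_\pm(s)-s'E_\pm(s')}{s-s'} .
$$

The flow with $D=1$ obeys $L(L-s_1)w=0$, with $w(0)=w'(0)=w(1)=0$ and $w'(1)=-1$. Thus $Lw=\sum_\pm\alpha_\pm e_\pm^{s_1}$. The identities $\int e^0_\pm Lw\,dy=-1$ give $\alpha_\pm=-1/(2E_\pm(s_1))$.

The stress is $\Sigma=-w''(1)$. The heat flux is $\Phi=\int w\psi\,dy$ with $\psi=(e_+^{s_2}+e_-^{s_2})/2$, and it satisfies $s_2\Phi=1+\int\psi Lw\,dy$. Hence

$$
\Sigma=\frac12\sum_\pm\frac1{E_\pm(s_1)},\qquad
\Phi=\frac12\sum_\pm E_\pm(s_2)\,\frac{1/E_\pm(s_2)-1/E_\pm(s_1)}{s_2-s_1}.
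$$

By (A1), $E_\pm$ is a Stieltjes function with $sE_\pm(s)\to\infty$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function ([20], Theorem 7.3). Here this means

$$
\frac1{E_\pm(s)}=\frac1{E_\pm(0)}+\int_0^\infty\frac{s}{s+t}\,d\omega_\pm(t)
$$

with positive measures $\omega_\pm$. It follows that

$$
\Phi=\frac12\sum_\pm E_\pm(s_2)\int_0^\infty\frac{t\,d\omega_\pm(t)}{(t+s_1)(t+s_2)} .
$$

The inequalities (3.1) can be read off from these representations.

Finally $\Phi(k)=-\frac12\sum_\pm E_\pm'(0)/E_\pm(0)$. Each quotient $-E_\pm'(0)/E_\pm(0)$ is a weighted mean of $1/(\pi^2n^2+k^2)$. As $k$ grows, these numbers decrease and the weights shift to larger $n$, so $\Phi$ decreases. For small $k$ the two quotients are $\frac1{12}(1-\frac2{15}k^2)$ and $\frac1{60}(1-\frac4{105}k^2)$, which gives $C=37/315$.

## Appendix B: The full operator

Fix $\delta$ and $r$. Let the other parameters vary near their reference values, with $1/\chi\ge0$ and $M$ bounded. Consider an eigenfunction with $\operatorname{Re}s\ge0$. Norms are taken over both layers, and $K$ denotes constants.

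The trace inequality bounds the Marangoni work by $K\|\nabla\theta\|\|\nabla\mathbf v\|$. The momentum equations then give

$$
\|\nabla\mathbf v\|^2+|s|\,\|\mathbf v\|^2\le K\|\nabla\theta\|^2,
$$

and the heat equations give $\|\nabla\theta\|^2\le K\|w\|\|\theta\|$. Incompressibility gives $\|w\|\le Kk\|\mathbf v_\perp\|$, and $\|\theta\|\le K\|\nabla\theta\|/(1+k)$. Together these imply

$$
1+k\le K\min(1,k,|s|^{-1/2}).
$$

Such eigenvalues therefore lie in a compact set of $(s,k)$ with $k>0$. There the dispersion relation is analytic in all parameters, including $1/\chi$ and $R$. The stationary, simple onset at a single nondegenerate $k_c$ thus persists.

The functions $T_\delta$, $U_\delta$, $F$ and $\lambda^{\rm reg}$ likewise depend analytically on the parameters. Since $\partial\Gamma/\partial p\ne0$, the zero set of $\Gamma$ is a hypersurface. On it $T_\delta U_\delta$ and $1-F$ both have double zeros at $q=1$, and the zero of $1-F$ is nondegenerate. Hence $g$ varies continuously with the parameters, uniformly in $\phi$ and in $C^2$ near $90^\circ$.

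For finite $\chi$ and a periodic domain, scale the temperatures by $M$, so that the boundary conditions do not depend on $M$. Weight the heat equations by a large constant. The bound on the Marangoni work then makes the linear form coercive up to an $L^2$ shift. The linear operator is thus sectorial with compact resolvent. The quadratic terms map its fractional power spaces of order above $3/4$ smoothly into $L^2$.

Under these conditions, a spectrum consisting of a zero eigenvalue and a part in the open left half plane gives a locally attracting centre manifold of any finite smoothness ([21], Chapter 6). The manifold inherits the symmetries. This is the reduction used in Section V.

## Appendix C: The second-order problem

We show that $T_\delta$, $U_\delta$, $\lambda^{\rm reg}$ and $\lambda_0$ are bounded uniformly in $\delta$ and $0<q\le2$, at fixed $r$ and bounded $p$. For both pairs of modes, $P$ and $\tilde P$ are bounded.

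In the film all profiles and their derivatives are bounded, and for fixed $q$ they converge to the polynomials of Section IV. The interface temperatures are at most $K/Y\le K\min(1,\delta^2\ell)$. The sources and the regular part are therefore bounded. The pair $(\mathbf k,-\mathbf k)$ drives no flow and only a bounded mean temperature, so $\lambda_0$ is bounded.

In the bath the scaled profile $k_cf^b_{qk_c}$ and its first three $\zeta$-derivatives are bounded by $K(1+\zeta)$. For $q\ell\le1$ the profile is a stretched copy of a smooth function. For $q\ell\ge1$ it is $\zeta e^{-q\zeta}$ plus a wall term that is exponentially small in $q\ell$. For $q=1$ the bound improves to $Ke^{-\zeta/2}$.

Every source contains a critical profile and so decays exponentially. The source of the first pair also carries a factor $q^2$, which compensates the factor $1/Z\le1/(2\eta qk_c)$. Thus $T_\delta$ and $U_\delta$ are bounded.

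In scaled units, the regular flow in the bath is proportional to $r\hat W$, where $L^2\hat W=\hat{\mathcal R}$ and $\hat W=\hat W'=0$ at both ends. Hardy's inequality gives

$$
\|\hat W''\|^2\le\|L\hat W\|^2=\int\hat W\hat{\mathcal R}\,d\zeta\le\tfrac43\,\|\hat W''\|\,\|\zeta^2\hat{\mathcal R}\| ,
$$

uniformly in $q$ and $\ell$. After one integration by parts, $\lambda^{\rm reg}$ contains only $\hat W$, $\hat W'$ and $\hat W''$, multiplied by exponentially decaying functions. It is therefore bounded.

The flow driven by buoyancy is absent in family I. In family II its scaled size is $R_b\theta_s/(\eta k_c)=O(\delta^2\ell)$ times a power of $\ell$. This tends to zero because $\ell\simeq\ln(1/\delta)$.

The same estimates hold for $q$-derivatives on compact subsets of $(0,2]$. This gives the convergence in $C^1$ and $C^2$ used above.
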